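\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Symmetrisation at a fixed edge density\\ with applications to inducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zykov's symmetrisation shows that many graph parameters are maximised by complete partite graphs, but it does not preserve the number of edges. We determine what replaces the complete partite graphs when the edge density is prescribed. Every parameter of the kind considered by Bollob\'as and by Schelp and Thomason is asymptotically maximised, at every edge density, by blow-ups of complements of bipartite graphs. No smaller hereditary class suffices, even for linear combinations of clique densities.

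We also determine, at every edge density, the maximum induced density of each star with at least three edges and of each complete bipartite graph with at least six vertices. Finally, we prove a conjecture of Balogh, Lidick\'y and Luo that such a maximum, as a function of the edge density, can have arbitrarily many local maxima.
\end{abstract}

\section{Introduction and notation}

Given two non-adjacent vertices, Zykov's symmetrisation~\cite{Zykov} turns one of them into a copy of the other. For many parameters one of the two choices does no harm, and repeating the step leads to a complete partite graph. Bollob\'as~\cite{Bollobas} treated linear combinations of clique counts in this way, and Brown and Sidorenko~\cite{BS} treated the number of induced copies of a complete partite graph. Schelp and Thomason~\cite{ST} found a common generalisation. Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS} developed a stability theory for such parameters and asked for further problems within its reach.

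The method breaks down when the number of edges is prescribed, since the better choice may change that number. Yet the constrained problems include the Kruskal--Katona theorem~\cite{Katona,Kruskal} and the clique density theorem of Razborov~\cite{Razborov08}, Nikiforov~\cite{Nikiforov} and Reiher~\cite{Reiher}. Each has needed its own proof. For general parameters, symmetrisation gives only the concave envelope of the answer, as shown by Liu, Mubayi and Reiher~\cite{LMR}. In this paper we find the general structure theorem for the constrained problem and show that it cannot be improved.

\subsection{The statement of the main result}

Let $p(F,G)$ be the proportion of $v(F)$-subsets of $V(G)$ that induce a copy of $F$, and let $e(G):=p(K_2,G)$ be the edge density of $G$.

\begin{definition}[Admissibility]
A parameter $\lambda=\sum_F c_F\,p(F,\cdot)$ is \emph{admissible} if the sum is finite, each $F$ is complete partite with $v(F)\ge2$, and $c_F\ge0$ whenever $F$ is not a clique.
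\end{definition}

These are the parameters of Schelp and Thomason. For a class $\C H$ of graphs and $x\in[0,1]$, let $I_{\C H}(\lambda,x)$ be the supremum of $\limsup\lambda(G_n)$ over all sequences $G_n\in\C H$ with $v(G_n)\to\infty$ and $e(G_n)\to x$. We omit $\C H$ when it is the class of all graphs, and write $I(F,x)$ when $\lambda=p(F,\cdot)$. A class is \emph{hereditary} if it is closed under taking induced subgraphs.

A \emph{blow-up} of a graph is obtained by replacing each vertex by an independent set and each edge by a complete bipartite graph. The class $\C P$ of complete partite graphs consists of the blow-ups of cliques. Let $\C C$ be the hereditary class of \emph{blow-ups of complements of bipartite graphs}.

\begin{theorem}\label{thm-main}
The following are equivalent for a hereditary class $\C H$.
\begin{itemize}
\item[(i)] $I_{\C H}(\lambda,x)=I(\lambda,x)$ for every admissible $\lambda$ and every $x\in[0,1]$.
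\item[(ii)] The same holds for every linear combination $\lambda$ of clique densities and every $x\in[0,1]$.
\item[(iii)] $\C H\supseteq\C C$.
\end{itemize}
\end{theorem}

Thus, at any edge density, it suffices to consider graphs whose vertex set splits into two complete partite graphs. On the other hand, any prescribed bipartite pattern can be forced to appear between the two. This is in contrast with the theorem of Bollob\'as, by which a linear combination of clique densities is maximised by a Tur\'an graph when there is no constraint.

The idea behind the positive direction is that each non-edge gives a direction in which $\lambda$ is convex, while a single constraint can block only one such direction. We use first-order conditions of the kind introduced by Razborov~\cite{Razborov07,Razborov08}. The idea of perturbing vertex weights at a fixed edge density is taken from Nikiforov's work on cliques~\cite{Nikiforov}.

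\subsection{Applications to inducibility}

The maximum of $I(F,\cdot)$ is the inducibility of $F$. It was determined for complete bipartite graphs in~\cite{BS} and recently for all Tur\'an graphs by Liu, Ma and Zhu~\cite{LMZ}. The study of the whole function was begun in~\cite{LMR}. If $F$ is neither complete nor empty, then $I(F,\cdot)$ determines the \emph{feasible region} of $F$, the set of limiting pairs (edge density, induced $F$-density). Liu, Mubayi and Reiher pointed out that this region was unknown for every such $F$ on at least four vertices. They found $I(K_{1,2},x)$ for all $x$, obtained $I(K_{s,t},x)$ in a range of small densities, and remarked that the remaining range seems hard already for stars.

For $\alpha,\beta\ge0$ with $\alpha+\beta\le1$, consider the complete partite graphs with two parts of relative sizes $\alpha$ and $\beta$, all other parts being singletons. Their edge density tends to $1-\alpha^2-\beta^2$, and their $K_{s,t}$-density tends to
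$$
p_{s,t}(\alpha,\beta):=\begin{cases}
(t+1)\big(\alpha^t(1-\alpha)+\beta^t(1-\beta)\big)&\text{if }1=s<t,\\
\binom{s+t}{s}(\alpha^s\beta^t+\alpha^t\beta^s)&\text{if }2\le s<t,\\
\binom{2s}{s}\alpha^s\beta^s&\text{if }2\le s=t.
\end{cases}
$$

\begin{theorem}\label{thm-Kst}
Let $1\le s\le t$ with $t\ge3$ and $(s,t)\ne(2,3)$. Then for every $x\in[0,1]$,
$$
I(K_{s,t},x)=\max\{p_{s,t}(\alpha,\beta):\alpha,\beta\ge0,\ \alpha+\beta\le1,\ \alpha^2+\beta^2=1-x\}.
$$
\end{theorem}

The exceptions are necessary: for $K_{1,2}$, $K_{2,2}$ and $K_{2,3}$ the balanced complete tripartite graph beats this formula at $x=2/3$.

For stars we use the structure found in the proof of Theorem~\ref{thm-main}. For $s\ge2$ we use the following result. It strengthens the concave envelope bound of~\cite{LMR}, which is the same statement without the exponent $2/k$.

\begin{theorem}\label{thm-envelope}
Let $F$ be a complete partite graph on $k$ vertices with at least two parts, all of size at least $2$. Then $I(F,\cdot)^{2/k}$ and $I_{\C P}(F,\cdot)^{2/k}$ have the same concave envelope on $[0,1]$.
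\end{theorem}

Let $K_r(t)$ be the complete $r$-partite graph with parts of size $t$.

\begin{corollary}\label{cor-Krt}
If $r\ge2$ and $t\ge2\log_2(r+1)$, then for every $x\in[0,1]$,
$$
I(K_r(t),x)=\frac{(rt)!}{t!^{\,r}}\,\min\left\{\frac{x}{r(r-1)},\frac{1-x}{r}\right\}^{rt/2}.
$$
\end{corollary}

Let $K_t^-$ be $K_t$ minus an edge. Answering a question from~\cite{LMR}, Balogh, Lidick\'y and Luo~\cite{BLL} showed that $I(F,\cdot)$ has a non-global local maximum when $F=K_{2,2,1}$, and when $F=K_t^-$ with $t\in\{5,8,\dots,74\}$. They conjectured that the number of local maxima is unbounded over complete partite $F$. We confirm this.

\begin{theorem}\label{thm-local}
The function $I(K_t^-,\cdot)$ has at least $t/3-O(1)$ strict local maxima.
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{sec-limit} sets up the limit problem and its optimality conditions. We prove that (iii) implies (i) in Section~\ref{sec-suff}, and that (ii) implies (iii) in Section~\ref{sec-turan}. Since (i) trivially implies (ii), this gives Theorem~\ref{thm-main}. The applications are proved in Section~\ref{sec-app}, and Section~\ref{sec-conclude} discusses what is left open.

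\section{The limit problem}\label{sec-limit}

\subsection{Graphons}

It is convenient for our graphons to record \emph{non-edges}. A graphon is a symmetric measurable function $U:\Omega^2\to[0,1]$ on a standard probability space $(\Omega,\mu)$. The random graph $\mathbb G(n,U)$ is obtained by sampling $z_1,\dots,z_n$ from $\mu$ and making each pair $ij$ a non-edge with probability $U(z_i,z_j)$, independently. Let $p(F,U)$ be the probability that $\mathbb G(v(F),U)\cong F$. Two graphons are \emph{equivalent} if all these densities agree. We write $U_v:=U(v,\cdot)$ and $d(v):=\int U_v\dd\mu$.

We use the following standard facts; see~\cite{Lovasz}. Every sequence of graphons, or of graphs of growing order, has a subsequence along which all densities converge to those of a graphon. The graphs $\mathbb G(n,U)$ converge to $U$ almost surely. Hence $I(\lambda,x)$ is the maximum of $\lambda(U)$ over graphons with $e(U)=x$, and we call the maximisers \emph{extremal at $x$}.

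Every graphon is equivalent to a \emph{pure} one~\cite[Section~13.3]{Lovasz}. This means that $\|U_u-U_v\|_1$ is a complete separable metric on $\Omega$ in which every non-empty open set has positive measure.

\subsection{Adding vertices and flipping pairs}

Let $L=\sum_F c_F\,p(F,\cdot)$ have arbitrary real coefficients, and fix $U$. For measurable $f:\Omega\to[0,1]$, a new vertex of \emph{type} $f$ is non-adjacent to a vertex sampled at $z$ with probability $f(z)$, independently of everything else. For $u,v\in\Omega$ define
\begin{align*}
\ell(f)&:=\sum_F c_F\,v(F)\,\pi_F(f),\\
g(u,v)&:=\sum_F c_F\,v(F)(v(F)-1)\,\pi^-_F(u,v),\\
h(u,v)&:=\sum_F c_F\,v(F)(v(F)-1)\,\pi^+_F(u,v).
\end{align*}
Here $\pi_F(f)$ is the probability that $\mathbb G(v(F)-1,U)$ and a new vertex of type $f$ form a copy of $F$. Similarly, $\pi^\pm_F(u,v)$ is the probability that $\mathbb G(v(F)-2,U)$ and two new vertices of types $U_u,U_v$ form a copy of $F$, where the two are adjacent for $\pi^+_F$ and non-adjacent for $\pi^-_F$. These functions are continuous in the types with respect to $\|\cdot\|_1$.

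Define $\hat g(v)$ in the same way as $g(v,v)$, except that the second new vertex receives exactly the same neighbours as the first. Finally, put $H:=\max\{g,h\}$.

\begin{definition}[Criticality]
A graphon $U$ is \emph{$L$-critical} if there is $M$ such that every graphon $U'$ satisfies $L(U')\le L(U)+M(e(U')-e(U))^2$.
\end{definition}

For example, suppose that $U$ maximises $\lambda+\phi(e)$, where $\phi$ has a Lipschitz derivative. Then $U$ is $(\lambda+ce)$-critical with $c=\phi'(e(U))$.

\begin{lemma}\label{lm-var}
Let $U$ be pure and $L$-critical.
\begin{itemize}
\item[(a)] For every $u$ and almost every $v$, we have $U(u,v)=1$ if $g(u,v)>h(u,v)$, and $U(u,v)=0$ if $g(u,v)<h(u,v)$.
\item[(b)] $\ell(f)\le\ell(U_v)$ for every type $f$ and every $v\in\Omega$.
\item[(c)] If $v_1,\dots,v_n\in\Omega$ and $\sum_i\xi_i=\sum_i\xi_id(v_i)=0$, then $\sum_{i,j}\xi_i\xi_jH(v_i,v_j)\le0$.
\item[(d)] $\hat g(v)\le H(v,v)$ for every $v\in\Omega$.
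\end{itemize}
\end{lemma}

\begin{proof}
Replacing $U$ by $U+\eta Z$ changes $e$ by $O(\eta)$ and changes $L$ by $\frac\eta2\iint Z(g-h)+O(\eta^2)$. Taking $Z=(1-U)\mathbf 1_{g>h}-U\mathbf 1_{g<h}$ shows that
$$
\int\big((1-U)(g-h)_++U(h-g)_+\big)(u,v)\dd\mu(v)=0
$$
for almost every $u$. The left-hand side is continuous in $u$, so it vanishes everywhere. This proves~(a).

For the other parts we may add to $\Omega$ a new point of measure zero, and then replace $\mu$ by a probability measure $\mu+\eta\xi$, where $\xi$ is a signed measure of total mass $0$. This changes $e$ by $-2\eta\int d(v)\dd\xi(v)+O(\eta^2)$, and it changes $L$ by
\begin{equation}\label{eq-expand}
\eta\int\ell(U_v)\dd\xi(v)+\frac{\eta^2}2\iint\big(Ug+(1-U)h\big)\dd\xi\dd\xi+O(\eta^3).
\end{equation}
Let $\mu_v$ be the normalised restriction of $\mu$ to a small ball around $v$. In each application we first let $\eta\to0$ and then shrink the balls.

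Taking $\xi$ to be the unit mass at a new point of type $f$, minus $\mu_v$, gives~(b). In particular $\ell(U_v)$ is constant on $\Omega$, so the linear term of~\eqref{eq-expand} vanishes for $\xi=\sum_i\xi_i\mu_{v_i}$. By~(a) we have $Ug+(1-U)h=H$ almost everywhere. Criticality now gives $\iint H\dd\xi\dd\xi\le8M(\int d(v)\dd\xi(v))^2$, and~(c) follows.

For~(d), pass to $\Omega\times[0,1]$, with $U$ ignoring the second coordinate. Add a point $\hat v$ with $U(\hat v,\hat v)=1$ and $U(\hat v,(z,\omega))=\mathbf 1_{\omega\le U(v,z)}$. It has the same values of $\ell$ and $d$ as $v$, and the same values of $g$ and $h$ against every old point, while $g(\hat v,\hat v)=\hat g(v)$. Take $\xi$ to be the unit mass at $\hat v$, minus $\mu_v$. Using~(a) for the cross term, we obtain $\hat g(v)-2H(v,v)+H(v,v)\le0$.
\end{proof}

\section{The class $\C C$ is sufficient}\label{sec-suff}

Fix an admissible $\lambda$ and $x\in[0,1]$. For $\eps>0$, let $U=U^\eps$ be a pure graphon maximising
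$$
\lambda+\eps\,p(\overline{K_3},\cdot)-\eps^{-1}(e-x)^2.
$$
Comparison with a graphon extremal at $x$ shows that
\begin{equation}\label{eq-approx}
\lambda(U^\eps)\ge I(\lambda,x)-\eps\qquad\text{and}\qquad e(U^\eps)\to x\ \text{ as }\eps\to0.
\end{equation}
Moreover $U$ is $L$-critical, where $L:=\lambda+\eps\,p(\overline{K_3},\cdot)+c\,p(\overline{K_2},\cdot)$ for some real $c$.

Admissibility enters through the form of $g$. Cliques contribute nothing to $g$, and two non-adjacent vertices of a complete partite graph have the same neighbours. Hence $g(u,v)$ is the sum of $2c$, of $6\eps\int U_uU_v$, and of a non-negative combination of terms
$$
\mathbb E\sum_{N}\chi(S,N)\,\rho_u(N)\,\rho_v(N).
$$
Here $S$ is the random graph on $v(F)-2$ sampled points, and $N$ runs over subsets of $V(S)$. Given the points, $\rho_v(N)$ is the probability that a new vertex of type $U_v$ has neighbourhood $N$. The function $\chi(S,N)\in\{0,1\}$ records whether two non-adjacent vertices with neighbourhood $N$ extend $S$ to a copy of $F$. To obtain $\hat g(v)$, we replace $\rho_u\rho_v$ by $\rho_v$ and $U_uU_v$ by $U_v$. It follows that
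\begin{align}
\sum_{i,j}\xi_i\xi_j\,g(v_i,v_j)&\ge6\eps\Big\|\sum_i\xi_iU_{v_i}\Big\|_2^2&&\text{whenever }\sum_i\xi_i=0,\label{eq-G1}\\
\hat g(v)&\ge g(u,v)+6\eps\int U_v(1-U_u)&&\text{for all }u,v\in\Omega.\label{eq-G2}
\end{align}

Call two points $u,v$, possibly equal, \emph{linked} if $g(u,v)\ge h(u,v)$. By Lemma~\ref{lm-var}(a), for every $u$, almost every $v$ with $U(u,v)>0$ is linked to $u$. Call $v$ \emph{sharp} if $U_v\in\{0,1\}$ almost everywhere.

\begin{lemma}\label{lm-link}
\begin{itemize}
\item[(i)] A point that is linked to itself is sharp.
\item[(ii)] If $v$ is linked to $u$ and to $w$, where $u,w\ne v$, then we cannot have $d(u)\ge d(v)\ge d(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D:=H-g$. This function is non-negative and vanishes on linked pairs. By Lemma~\ref{lm-var}(d) and~\eqref{eq-G2}, we have $D(v,v)\ge6\eps\int U_v(1-U_v)$, which gives~(i).

If~(ii) fails, then $d(v)=\theta d(u)+(1-\theta)d(w)$ for some $\theta\in[0,1]$. Apply Lemma~\ref{lm-var}(c) to $u,w,v$ with coefficients $\theta,1-\theta,-1$. The only values of $D$ that appear with a negative coefficient are $D(u,v)=D(v,w)=0$. So~\eqref{eq-G1} gives
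$$
0\ge6\eps\|\theta U_u+(1-\theta)U_w-U_v\|_2^2+D(v,v).
$$
Thus $v$ is sharp and $U_v$ is a convex combination of $U_u$ and $U_w$. This forces $U_v$ to equal one of them, contradicting purity.
\end{proof}

Call a point \emph{heavy} if it is linked to a point with a smaller value of $d$, and \emph{light} otherwise. Taking $u=w$ in Lemma~\ref{lm-link}(ii) shows that distinct linked points have different values of $d$. The same statement then yields:
\begin{equation}\label{eq-bip}
\text{of two distinct linked points, the one with larger $d$ is heavy and the other is light.}
\end{equation}
In particular, no three distinct points are pairwise linked.

\begin{proof}[Proof that (iii) implies (i) in Theorem~\ref{thm-main}]
We claim that $\mathbb G(n,U)\in\C C$ almost surely. Indeed, almost surely every non-edge joins two vertices sampled at linked points.

If $v$ is an atom of $\mu$ with $U(v,v)>0$, then $v$ is linked to itself and hence sharp. So the vertices sampled at $v$ are pairwise non-adjacent and have the same neighbours. Keep one vertex from each such set and delete the others. Every remaining non-edge joins vertices sampled at distinct linked points. By~\eqref{eq-bip}, the complement of the remaining graph is bipartite, as claimed.

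Now let $n\to\infty$ and then $\eps\to0$. By~\eqref{eq-approx} we obtain $I_{\C C}(\lambda,x)\ge I(\lambda,x)$.
\end{proof}

\section{Extremal graphons near a Tur\'an graph}\label{sec-turan}

In this section $\lambda=\sum_{r\ge2}a_r\,p(K_r,\cdot)$. Let $T_j$ be the graphon of the balanced complete $j$-partite graph, and let $T_\infty$ be the limit of complete graphs. The theorem of Bollob\'as~\cite{Bollobas} implies that every linear combination of clique densities attains its maximum over all graphons at some $T_j$ with $1\le j\le\infty$.

Fix $m\ge2$, and write $T:=T_m$ and $x^*:=1-1/m$. For $0\le j\le m$ let
$$
P_j(c):=\frac{2cj}{m}+\sum_{r\ge2}a_r\,r!\,m^{1-r}\binom j{r-1}.
$$
These numbers describe $L=\lambda+ce$ at $T$. For a type $f$, let $\theta_i\in[0,1]$ be the average of $1-f$ over the $i$-th part. Then $\ell(f)$ is affine in each $\theta_i$, and it equals $P_j(c)$ at the vertices of the cube $[0,1]^m$ with $j$ ones. Also $g=0$. If two new vertices are each complete or empty to every part, and exactly $j<m$ parts are adjacent to both, then the corresponding value of $h$ is $m(P_{j+1}(c)-P_j(c))$.

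Call $c$ \emph{stable} if $m-1$ is the unique maximiser of $j\mapsto P_j(c)$. The stable values form an open interval. Say that $c_0$ \emph{exposes} $T$ if $T$ is the unique maximiser of $\lambda+c_0e$ among $T_1,T_2,\dots,T_\infty$.

\begin{lemma}\label{lm-exposed}
Suppose that $c_0$ exposes $T$.
\begin{itemize}
\item[(i)] The value $c_0$ is stable, and there is $\delta>0$ such that every graphon $U$ satisfies
\begin{equation}\label{eq-support}
\lambda(U)+c_0e(U)\le\lambda(T)+c_0x^*-\delta\big(|e(U)-x^*|+p(K_{m+1},U)\big).
\end{equation}
\item[(ii)] Let $b<\min\{b',c_0\}$, and suppose that $I(\lambda,x^*-\eta)\ge\lambda(T)+b'\eta$ for arbitrarily small $\eta>0$. Then there are sequences $x_n\to x^*$ and $c_n\to c\in[b,c_0]$ with the following property. Whenever $U_n$ is extremal at $x_n$ for each $n$, the graphon $U_n$ is $(\lambda+c_ne)$-critical and not equivalent to $T$, and $p(K_{m+1},U_n)\to0$.
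\end{itemize}
\end{lemma}

\begin{proof}
Since $T_j\to T_\infty$, the value of $\lambda+c_0e$ at $T$ exceeds its values at the other $T_j$ by a fixed amount. So for small $\delta$, both parameters $\lambda+(c_0\pm\delta)e+\delta p(K_{m+1},\cdot)$ are maximised at $T$ among the $T_j$, and hence among all graphons. This gives~\eqref{eq-support}. In particular $T$ maximises $\lambda+(c_0\pm\delta)e$. By Lemma~\ref{lm-var}(b), $m-1$ maximises $P_j(c_0\pm\delta)$ for both signs, so $c_0$ is stable.

For~(ii), take such an $\eta$. Define a differentiable function $\phi$ by $\phi(y)=c_0y$ for $y\le x^*-\eta$, by $\phi'(y)=b$ for $y\ge x^*-\eta+\eta^2$, and by letting $\phi'$ be affine in between. The maximum of $\lambda+\phi(e)$ is at least
$$
\lambda(T)+b'\eta+c_0(x^*-\eta).
$$
Its value at $T$ is the same expression with $b\eta+O(\eta^2)$ in place of $b'\eta$, so $T$ is not a maximiser when $\eta$ is small. Since $\phi(y)\le c_0y$, inequality~\eqref{eq-support} shows that every maximiser $U$ has $|e(U)-x^*|+p(K_{m+1},U)=O(\eta)$.

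Let $x_\eta$ be the edge density of a maximiser. Every graphon extremal at $x_\eta$ is also a maximiser, and so is $(\lambda+\phi'(x_\eta)e)$-critical. It remains to choose a sequence $\eta\to0$ along which $\phi'(x_\eta)\in[b,c_0]$ converges.
\end{proof}

Two sets are \emph{nested} if one contains the other. For non-empty $S,S'\subseteq[m]$ put
$$
\Delta(S,S'):=P_{j+1}(c)-P_j(c),\qquad\text{where }j=m-|S\cup S'|.
$$

\begin{lemma}\label{lm-rigid}
Let $U_n$ be $(\lambda+c_ne)$-critical, where $c_n\to c$, $e(U_n)\to x^*$ and $p(K_{m+1},U_n)\to0$. Then $m-1$ maximises $j\mapsto P_j(c)$.

Suppose further that $\C S$ consists of the singletons of $[m]$, possibly together with all $q$-subsets for one $q\ge3$, and that the following hold.
\begin{itemize}
\item[(S1)] $P_{m-|S|}(c)=\max_jP_j(c)$ if and only if $S\in\C S$.
\item[(S2)] For $S,S'\in\C S$, the number $\Delta(S,S')$ is negative if $S,S'$ are nested and positive otherwise.
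\item[(S3)] The form $\sum\Delta(S,S')\xi_S\xi_{S'}$, summed over non-nested pairs in $\C S$, is negative definite on the vectors whose sum over the sets of each size is $0$.
\end{itemize}
Then for large $n$, the graphon $U_n$ has one step for each $S\in\C S$, of a measure $w_S\ge0$ depending only on $|S|$, and it equals $1$ on nested pairs and $0$ on other pairs. In particular, if $c$ is stable then $U_n$ is equivalent to $T$ for large $n$.
\end{lemma}

\begin{proof}
We may assume that $U_n$ is pure. By the removal lemma and the Erd\H os--Simonovits stability theorem~\cite{Simonovits}, its underlying space has a partition into sets $V_1,\dots,V_m$ of measure $1/m+o(1)$ such that $U_n$ is $o(1)$-close in $L^1$ to the indicator of $\bigcup_iV_i^2$. Hence $\ell$ and $h$ are given, up to a uniform error $o(1)$, by their formulas at $T$.

For a point $v$, let $\theta(v)\in[0,1]^m$ be the vector of averages of $1-(U_n)_v$ over the sets $V_i$. By Lemma~\ref{lm-var}(b), $\theta(v)$ is $o(1)$-close to a maximiser of the limiting function $\ell$ on the cube, uniformly in $v$. Most points of $V_i$ have $\theta(v)$ close to the vertex whose only zero is at $i$. This proves the first assertion.

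A multi-affine function that is maximised in the relative interior of a face is constant on that face. No two members of $\C S$ differ in exactly one element. So by~(S1) the only maximisers are the vertices of the cube whose set of zeros lies in $\C S$. Label each point $v$ by the set $S\in\C S$ corresponding to the maximiser near $\theta(v)$. By~(S2) and Lemma~\ref{lm-var}(a), $U_n$ is almost everywhere $1$ on pairs with nested labels and $0$ on other pairs.

Let $w_S$ be the measure of the points labelled $S$, and regard $L=\lambda+c_ne$ as a polynomial in $w=(w_S)$. Let $\bar w$ be the average of $w$ over all permutations of $[m]$. Put $\xi:=\bar w-w$ and $\varphi(\tau):=L(w+\tau\xi)$.

By Lemma~\ref{lm-var}(b), $\partial L/\partial w_S$ is largest at each $S$ with $w_S>0$. Hence $\varphi'(0)\le0$. By symmetry, $\varphi'(1)=0$. Along the segment from $w$ to $\bar w$, the second partial derivatives of $L$ are $0$ for nested pairs and $m\Delta(S,S')+o(1)$ for other pairs. So if $\xi\ne0$, then~(S3) gives $\varphi''<0$ on $[0,1]$, a contradiction. Thus $w=\bar w$.

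Finally, if $c$ is stable then the family of singletons satisfies (S1)--(S3), because $P_{m-2}(c)<P_{m-1}(c)>P_m(c)$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii) in Theorem~\ref{thm-main}]
Suppose that $\C H$ satisfies~(ii) but omits a graph $J\in\C C$. Let $J$ be a blow-up of the complement of a bipartite graph with sides $A$ and $B$. Put $q:=|B|+3$, take $m>q$ large, and view $B$ as a subset of $[m]$. Choose distinct $q$-sets $S_a\subseteq[m]$ for $a\in A$ such that $S_a\cap B$ is the neighbourhood of $a$ in the bipartite graph. Then $J$ has positive density in every step graphon as in Lemma~\ref{lm-rigid} in which all singletons and all $q$-sets have positive measure.

The numbers $P_1(0),\dots,P_m(0)$ are an invertible triangular linear function of $a_2,\dots,a_{m+1}$. So, with $a_r=0$ for $r>m+1$ and $\beta:=q\binom mq+1$, we may prescribe
$$
P_j(0)=\begin{cases}
j&\text{if }0\le j\le m-q,\\
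m-q-\beta&\text{if }m-q<j<m-1,\\
m-q&\text{if }j=m-1,\\
-K&\text{if }j=m.
\end{cases}
$$
The coefficients $a_2,\dots,a_m$ do not depend on $K$, while $a_{m+1}\to-\infty$ as $K\to\infty$. Choose $c_0>0$ so large that $T$ beats $T_1,\dots,T_{m-1}$ for $\lambda+c_0e$. Then choose $K>0$ so large that $T$ also beats every $T_j$ with $j>m$. Thus $c_0$ exposes $T$.

Deleting edges of $T$ at random shows that $I(\lambda,x^*-\eta)\ge\lambda(T)-O(\eta)$. So Lemma~\ref{lm-exposed}(ii) applies for some $b,b'$, and it gives $x_n$ and $c_n\to c\le c_0$. Since $\C H$ is hereditary and satisfies~(ii), there is a graphon $U_n$ extremal at $x_n$ with $p(J,U_n)=0$.

We claim that $c=0$. If $c<0$, then $P_{m-q}(c)>P_{m-1}(c)$, contrary to Lemma~\ref{lm-rigid}. If $0<c\le c_0$, then $c$ is stable, since $m-1$ is a maximiser at $0$ and the unique maximiser at $c_0$. This would make $U_n$ equivalent to $T$, which it is not.

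Let $\C S$ consist of the singletons and the $q$-sets. Then (S1) holds. The value of $\Delta(S,S')$ is negative for nested pairs, is $\beta$ for distinct singletons, and is $1$ for the other non-nested pairs. So (S2) holds. On vectors with zero sum over each size, the form in~(S3) equals
$$
-\beta\sum_i\xi_{\{i\}}^2-\sum_{|S|=q}\xi_S^2-2\sum_{|S|=q}\sum_{i\in S}\xi_S\,\xi_{\{i\}}.
$$
The last sum has $q\binom mq<\beta$ terms, so this is negative definite by the Cauchy--Schwarz inequality.

By Lemma~\ref{lm-rigid}, for large $n$ the measures $w_S$ depend only on $|S|$. Singletons have measure $1/m+o(1)$. The $q$-sets also have positive measure, as $U_n$ is not equivalent to $T$. Hence $p(J,U_n)>0$, a contradiction.
\end{proof}

\section{Applications to inducibility}\label{sec-app}

\subsection{Proof of Theorem~\ref{thm-envelope}}

We use weighted graphs, in the manner of Motzkin and Straus~\cite{MS}. For a graph $G$ and non-negative vertex weights $w$, let
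$$
\Lambda(w):=\sum_\phi\prod_{a\in V(F)}w_{\phi(a)},
$$
where $\phi$ runs over all maps $V(F)\to V(G)$ such that $ab\in E(F)$ if and only if $\phi(a)\phi(b)\in E(G)$. When $\sum_vw_v=1$, this is a fixed multiple of the limiting $F$-density in the corresponding blow-ups of $G$.

Given $\theta_0,\theta_1>0$, let $Q(w):=\sum_{u,v}\theta_{uv}w_uw_v$, where $\theta_{uv}=\theta_1$ if $uv\in E(G)$ and $\theta_{uv}=\theta_0$ otherwise, including when $u=v$. When $\sum_vw_v=1$, we have $Q=\theta_0(1-x)+\theta_1x$, where $x$ is the edge density of the blow-up. Every positive affine function on $[0,1]$ has this form. So it suffices to show that, for every $G$, the ratio $\Lambda/Q^{k/2}$ has a maximiser whose support is a clique.

Let $\rho$ be the maximum, which we may assume is positive. Take a maximiser $w$ with $\sum_vw_v=1$ and minimal support, and delete the vertices of weight zero. Put
$$
q_v:=\sum_u\theta_{uv}w_u,\qquad d_v:=\sum_{u:\,uv\notin E(G)}w_u,\qquad C:=k\rho\,Q(w)^{k/2-1}.
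$$
The function $\Lambda-\rho Q^{k/2}$ has a local maximum at $w$. Therefore
\begin{equation}\label{eq-KKT}
\partial_v\Lambda=Cq_v\ \text{ for all }v,\qquad\text{and}\qquad\partial_\xi^2\Lambda\le C\,Q(\xi)\ \text{ whenever }\sum_v\xi_vq_v=0.
\end{equation}

For non-adjacent or equal $u,v$, let $g_{uv}:=\partial_u\partial_v\Lambda$. This counts maps that send two marked vertices from one part of $F$ to $u$ and $v$. The two marked vertices have the same neighbours in $F$, so we may send both to $v$ instead. Hence $0\le g_{uv}\le g_{vv}$, for any non-negative weights. Since every part of $F$ has at least two vertices,
$$
d_v\,g_{vv}\ge\sum_{u:\,uv\notin E(G)}w_u\,g_{uv}\ge\partial_v\Lambda=C\big(\theta_0d_v+\theta_1(1-d_v)\big).
$$
As $\partial_v\Lambda>0$, the vertex $v$ has a neighbour, so $d_v<1$. Thus $g_{vv}>C\theta_0$.

Suppose that $u\ne v$ are non-adjacent, with $q_u\ge q_v$. Let $\xi_u=q_v$, let $\xi_v=-q_u$, and let $\xi$ vanish elsewhere. Then $Q(\xi)=\theta_0(q_u-q_v)^2$, whereas
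\begin{equation}\label{eq-second}
\partial_\xi^2\Lambda=q_v^2(g_{uu}-g_{uv})+q_u^2(g_{vv}-g_{uv})+(q_u-q_v)^2g_{uv}\ge(q_u-q_v)^2g_{vv}.
\end{equation}
By~\eqref{eq-KKT} we must have $q_u=q_v$. But then $Q$ is constant as we move weight between $u$ and $v$, while $\Lambda$ is convex by~\eqref{eq-second}. Moving all the weight to one of them gives a maximiser with smaller support, a contradiction.\qed

\subsection{Proofs of Theorem~\ref{thm-Kst} for $s\ge2$ and of Corollary~\ref{cor-Krt}}

For a complete partite graph with part weights $z=(z_i)$, the form above is
$$
Q(z)=\theta_1\Big(\sum_iz_i\Big)^2+(\theta_0-\theta_1)\sum_iz_i^2.
$$
Put $Y_i:=z_i$ if $\theta_1\ge\theta_0$, and $Y_i:=z_i^2$ otherwise. In either case, \emph{merging} two of the $Y_i$, that is, replacing them by their sum, does not increase $Q$. This also holds if $\theta_0$ or $\theta_1$ is zero. We always merge the two smallest entries, as Brown and Sidorenko~\cite{BS} did for $Y_i=z_i$. By scaling we may take these entries to be $u\le1$ and $1$.

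\begin{proof}[Proof of Theorem~\ref{thm-Kst} for $s\ge2$]
Let $k:=s+t$ and $f(z):=\sum_{i\ne j}z_i^sz_j^t$, which is proportional to the $K_{s,t}$-density. Define $\psi(x)$ by letting $\psi(x)^{k/2}$ be the maximum of $f(\alpha,\beta)$ over the pairs in the theorem. We first show that $\psi$ is concave.

For $y\in[0,1/2]$, let $\varphi(y):=f(\alpha,\beta)^{2/k}$, where $\alpha+\beta=1$ and $2\alpha\beta=y$. We have $f(\alpha,\beta)=(y/2)^s(\alpha^{t-s}+\beta^{t-s})$. When $t>s$, factorising over the complex numbers and pairing conjugate roots writes the last bracket as a product of $\lfloor(t-s)/2\rfloor$ terms of the form $1-y(1+\cos\vartheta)$. So $f$ is a constant times a product of at most $k/2$ non-negative affine functions of $y$. Hence $\varphi$ is concave.

Scaling $(\alpha,\beta)$ gives
$$
\psi(x)=(1-x)\max\left\{\frac{\varphi(y)}{1-y}:0\le y\le\min\{x,1/2\}\right\}.
$$
Let $x_0$ maximise $\varphi(y)/(1-y)$. By concavity this ratio is non-decreasing on $[0,x_0]$. So $\psi=\varphi$ on $[0,x_0]$, and on $[x_0,1]$ the function $\psi$ follows a line that lies above $\varphi$ and touches it at $x_0$. Thus $\psi$ is concave and continuous.

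By Theorem~\ref{thm-envelope}, it now suffices to prove that $f(z)\le Q(z)^{k/2}$ for all $z$ whenever $\theta_0(1-x)+\theta_1x\ge\psi(x)$ on $[0,1]$. For vectors with at most two entries, this holds by homogeneity.

Suppose that $t\ge4$. Then $f=\sum_{i\ne j}Y_i^\sigma Y_j^\tau$ with $\sigma\ge1$ and $\tau\ge2$. If there are at least three entries, then merging increases $f$ by at least
$$
(1+u)^\sigma+(1+u)^\tau-2-2u^\sigma-2u^\tau\ge u-u^2\ge0.
$$
So we can reduce to two entries.

The only other case is $s=t=3$, where $\psi(x)^3=\min\{x,1-x\}^3/4$. Let $\sum_iz_i=1$ and $x=1-\sum_iz_i^2$. Then $f(z)\le2(\sum_{i<j}z_iz_j)^3=x^3/4$. Also, by the Cauchy--Schwarz inequality,
$$
f(z)=\Big(\sum_iz_i^3\Big)^2-\sum_iz_i^6\le\sum_iz_i^4(1-x-z_i^2)\le\frac{(1-x)^3}4.
$$
Hence $f(z)\le\psi(x)^3\le Q(z)^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Krt}]
The lower bound comes from a balanced complete $r$-partite graph together with isolated or universal vertices.

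For the upper bound, take $(\theta_0,\theta_1)=(0,1)$ or $(1,0)$. The $K_r(t)$-density is $(rt)!/t!^{\,r}$ times the $r$-th elementary symmetric polynomial in the numbers $Y_i^\tau$, where $\tau\in\{t,t/2\}$ and so $2^\tau\ge r+1$.

Suppose there are more than $r$ entries. Let $E_j$ be the $j$-th elementary symmetric polynomial in the $Y_i^\tau$ other than the two smallest. These numbers are at least $1$, so $E_{r-2}\le(r-1)E_{r-1}$. Merging therefore changes the polynomial by
$$
\big((1+u)^\tau-1-u^\tau\big)E_{r-1}-u^\tau E_{r-2}\ge u^\tau\big((1+1/u)^\tau-(1/u)^\tau-r\big)E_{r-1}\ge0.
$$
So we can reduce to $r$ entries. For these, the AM--GM inequality gives
$$
\Big(\prod_iz_i\Big)^{2/r}\le\frac1{r(r-1)}\sum_{i\ne j}z_iz_j\qquad\text{and}\qquad\Big(\prod_iz_i\Big)^{2/r}\le\frac1r\sum_iz_i^2.
$$
Hence $I_{\C P}(K_r(t),\cdot)$ satisfies both claimed bounds, and Theorem~\ref{thm-envelope} transfers them to all graphs.
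\end{proof}

\subsection{Proof of Theorem~\ref{thm-Kst} for stars}

Let $t\ge3$ and $\lambda:=p(K_{1,t},\cdot)/(t+1)$. Let $U=U^\eps$ and $L$ be as in Section~\ref{sec-suff}. We show that $U$ is almost complete partite, and then repair the difference.

For a type $f$, let
$$
\iota_j(f):=\int\prod_{i\le j}f(z_i)\prod_{i<i'\le j}U(z_i,z_{i'})\dd\mu^j
$$
be the weighted density of independent $j$-tuples. We identify sets with their indicators. Only $\lambda$ contributes to $h$, and
\begin{equation}\label{eq-h}
h(u,v)=t\,\iota_{t-1}\big(U_u(1-U_v)\big)+t\,\iota_{t-1}\big(U_v(1-U_u)\big)\ge0.
\end{equation}

\begin{claim}
Every point is sharp.
\end{claim}

\begin{proof}
Otherwise the open set $Z$ of non-sharp points has positive measure. By Fubini's theorem, there is $v\in Z$ such that almost all of $X:=\{z:0<U(v,z)<1\}$ lies in $Z$. Discarding a null set, we may assume that every point of $X$ lies in $Z$ and is linked to $v$.

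No point of $Z$ is linked to itself. With~\eqref{eq-bip}, this shows that no two points of $X$ are linked. So for each $u\in X$ we have $U_u=0$ almost everywhere on $X$. Since $t-1\ge2$, it follows from~\eqref{eq-h} that $h(v,v)=0$. As $v$ is not linked to itself, $H(v,v)=0$. For any $u\in X$, Lemma~\ref{lm-var}(d) and~\eqref{eq-G2} now give
$$
0\ge\hat g(v)>g(u,v)\ge h(u,v)\ge0,
$$
a contradiction.
\end{proof}

Let $N_v:=\{z:U(v,z)=1\}$, considered up to null sets. We now have $h(v,v)=0$ and $\hat g(v)=g(v,v)$. Call an atom $v$ a \emph{part} if $U(v,v)=1$. Call $v$ \emph{pendant} if $N_v=\{u\}$ for some part $u\ne v$.

\begin{claim}
Every point $v$ with $\mu(N_v)>0$ is a part or is pendant.
\end{claim}

\begin{proof}
If $g(v,v)>0$, then the points in a small ball around $v$ are pairwise linked, so there are at most two of them. By purity $v$ is an atom, and it is a part by Lemma~\ref{lm-var}(a).

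If $g(v,v)\le0$, then~\eqref{eq-G2} shows that almost every $z\in N_v$ satisfies
$$
0\le h(z,v)\le g(z,v)\le-6\eps\,\mu(N_v\setminus N_z).
$$
So $U=1$ almost everywhere on $N_v^2$. As no three distinct points are pairwise linked, $N_v$ consists of at most two parts. If $v$ is not one of them, then there is only one, for the same reason.
\end{proof}

By purity $\Omega$ is therefore countable, and we discard the points of measure zero. Let $R$ be the graph on $\Omega$ formed by the pairs $u\ne v$ with $U(u,v)=1$. By~\eqref{eq-bip}, each edge of $R$ joins a heavy point to a light one. Pendant points are light. For heavy $u$, let $L_u$ be its neighbourhood in $R$.

When $\Omega$ is countable and all points are sharp, the function $\ell$ takes the form
\begin{equation}\label{eq-ell}
\ell(X)=\iota_t(\Omega\setminus X)+t\int_{\Omega\setminus X}\iota_{t-1}(X\setminus N_z)\dd\mu(z)+3\eps\,\iota_2(X)+2c\,\mu(X)
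\end{equation}
for $X\subseteq\Omega$.

\begin{claim}
At most one heavy point $u$ has $L_u\ne\varnothing$.
\end{claim}

\begin{proof}
Suppose that $u,u'$ are two such points. We first show that $L_u$ and $L_{u'}$ are nested. If not, take $v\in L_u\setminus L_{u'}$ and $v'\in L_{u'}\setminus L_u$. Extend $H$ bilinearly to formal combinations of points, and put $\delta:=u-v$ and $\delta':=u'-v'$. As $H\ge g$ with equality on linked pairs, \eqref{eq-G1} gives $H(\delta,\delta)>0$ and $H(\delta',\delta')>0$. The pairs $uu'$ and $vv'$ are not linked, so
$$
H(\delta,\delta')\le h(u,u')+h(v,v')-h(u,v')-h(u',v).
$$
By~\eqref{eq-h}, we have $h(y,z)\le t\,\iota_{t-1}(N_y)+t\,\iota_{t-1}(N_z)$, with equality when $N_y\cap N_z=\varnothing$. The pairs $uv'$ and $u'v$ are of this kind. Hence $H(\delta,\delta')\le0$. The combination
$$
\frac{\delta}{d(u)-d(v)}-\frac{\delta'}{d(u')-d(v')}
$$
now contradicts Lemma~\ref{lm-var}(c).

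So assume that $L_u\subseteq L_{u'}$, and take $v\in L_u$. Then $v$ is a part and $N_v\cap N_{u'}=\{u',v\}$. Since $d(u)>d(v)$, there is another point $v'\in L_u$. We compare $X:=N_v$ and $Y:=N_u$ with $X':=X\setminus\{u'\}$ and $Y':=Y\cup\{u'\}$.

Apart from its last term, \eqref{eq-ell} is a positively weighted count of pairs $(A,B)$ of tuples with $A$ inside the given set and $B$ outside it. Each of $A,B$ is independent or empty, and they are completely joined to each other. There are two ways in which a pair can be lost.
\begin{itemize}
\item A pair counted for $X$ but not for $X'$ has $u'\in A$. Then $A\subseteq\{u',v\}\subseteq Y'$, and $B$ avoids $N_v\cup N_{u'}\supseteq Y'$. So the pair is counted for $Y'$ but not for $Y$.
\item A pair counted for $Y$ but not for $Y'$ has $u'\in B$. Then $A\subseteq N_u\setminus N_{u'}=\{u\}\subseteq X'$. Also $B\subseteq N_{u'}\setminus N_u$, which is disjoint from $X'$. So the pair is counted for $X'$ but not for $X$.
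\end{itemize}
In addition, the pair with $A=(u',v')$ and $B$ empty is counted only for $Y'$. The last term of~\eqref{eq-ell} has the same total before and after. Hence $\ell(X')+\ell(Y')>\ell(X)+\ell(Y)$, contradicting Lemma~\ref{lm-var}(b).
\end{proof}

Thus either $R$ has no edges, or its edges form a star with a centre $u$ of measure $a>0$.

\begin{claim}
In the second case, $L_u$ is a single pendant point or consists of two parts.
\end{claim}

\begin{proof}
For $J\subseteq L_u$, let $\nu(J)$ be the sum of $\mu(v)^{t-1}$ over the parts $v\in J$. We examine the terms of~\eqref{eq-ell} for $X=\{u\}\cup J$. An independent tuple in $X$ that contains $u$ is completely joined to exactly the points outside $N_u$. An independent $(t-1)$-tuple in $X$ that avoids $u$ lies in one part, and is completely joined to everything outside $X$. It follows that $\ell^*(J):=\ell(\{u\}\cup J)$ equals a constant, plus an additive function of $J$, minus $t\,\mu(J)\nu(J)$.

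Let $v\in L_u$ and write $N_v=\{u\}\cup J_0$. For any partition $L_u\setminus J_0=J_1\cup J_2$, Lemma~\ref{lm-var}(b) gives
$$
0\ge\ell^*(J_0\cup J_1)+\ell^*(J_0\cup J_2)-\ell^*(J_0)-\ell^*(L_u)=t\big(\mu(J_1)\nu(J_2)+\mu(J_2)\nu(J_1)\big).
$$
If $v$ is pendant, then $J_0=\varnothing$, and this shows that $L_u$ contains no part. By purity $L_u=\{v\}$. If $L_u$ consists of parts, then the inequality shows that there are at most two. There is more than one since $N_u\ne N_v$.
\end{proof}

We now replace the star by parts, keeping $e$ and not decreasing $\lambda$. Let $\sigma:=\mu(N_u)$. Each component of $R$ contributes separately to $\lambda$, through the copies of $K_{1,t}$ whose leaves lie in it. A part of measure $z$ that is isolated in $R$ contributes $z^t(1-z)$.

If $L_u$ is a pendant point of measure $b$, then the star contributes $(1-\sigma)(a^t+ta^{t-1}b)$. Replace it by a part of measure $\alpha:=\sqrt{a^2+2ab}\le\sigma$ together with universal vertices. This keeps $e$, and $\alpha^t\ge a^t+ta^{t-1}b$ by Bernoulli's inequality.

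If $L_u$ consists of parts of measures $b_1,b_2$, then the star contributes
$$
(1-\sigma)\big((a+b_1)^t+(a+b_2)^t-a^t\big)+b_1b_2(b_1^{t-1}+b_2^{t-1}).
$$
Replace it by two parts of measures $\alpha,\beta$ with $\alpha+\beta=\sigma$ and $\alpha\beta=b_1b_2$. This keeps $e$, and the new contribution is
$$
(1-\sigma)(\alpha^t+\beta^t)+\alpha\beta(\alpha^{t-1}+\beta^{t-1}).
$$
The second term has not decreased, as $\alpha+\beta>b_1+b_2$ and the product is unchanged. For the first term, put $\Pi(y):=(1-(a+b_1)y)(1-(a+b_2)y)$ and note that $(1-\alpha y)(1-\beta y)(1-ay)=\Pi(y)-ab_1b_2y^3$. Hence
$$
\sum_{j\ge1}\big(\alpha^j+\beta^j+a^j-(a+b_1)^j-(a+b_2)^j\big)\frac{y^j}j=-\log\Big(1-\frac{ab_1b_2y^3}{\Pi(y)}\Big).
$$
The right-hand side has non-negative coefficients, so the first term has not decreased either.

We have found $z_1\ge z_2\ge\dots\ge0$ with $\sum_iz_i\le1$, $\sum_iz_i^2=1-e(U)$ and $\lambda(U)\le\sum_iz_i^t(1-z_i)$. Put $\alpha:=z_1$ and $\beta:=(\sum_{i\ge2}z_i^2)^{1/2}$. Then $\alpha+\beta\le1$ and $\beta^2\le z_1(1-z_1)\le1/4$. Since $z^{t-2}(1-z)$ is increasing on $[0,1/2]$, we conclude that
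$$
\lambda(U)\le\alpha^t(1-\alpha)+\beta^t(1-\beta),\qquad\text{where }\alpha^2+\beta^2=1-e(U).
$$
Letting $\eps\to0$ and using~\eqref{eq-approx} completes the proof of Theorem~\ref{thm-Kst}.\qed

\subsection{Proof of Theorem~\ref{thm-local}}

Let $\lambda:=p(K_{t-1},\cdot)-p(K_t,\cdot)$. Counting copies of $K_{t-1}$ inside $t$-sets gives $p(K_t^-,\cdot)\le\frac t2\lambda$, with equality for complete partite graphs. Let $t$ be large and $m=\binom t2-D$, where $1\le D\le t/3-O(1)$. We show that $I(\lambda,x)<\lambda(T_m)$ for all $x\ne x^*=1-1/m$ close to $x^*$. This makes $x^*$ a strict local maximum of $I(K_t^-,\cdot)$, and so proves the theorem.

We have $\lambda(T_j)=(t-1)f(1/j)$, where $f(y):=y\prod_{i=1}^{t-2}(1-iy)$. Let $y^*$ be the smallest zero of $f'$. The zeros of $f$ are real and simple, so $f$ is strictly concave on $[0,y^*]$, and $f(1/j)\le f(y^*)$ for all $j$. Moreover $1/m<y^*$, because
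$$
\sum_{i=1}^{t-2}\frac i{m-i}=1+\frac{D-t/3+O(1)}m<1.
$$
So the tangent to $f$ at $1/m$ has positive slope and lies strictly above all the other points $(1/j,f(1/j))$. Thus some $c_0>0$ exposes $T_m$. By~\eqref{eq-support}, $I(\lambda,x)<\lambda(T_m)$ for all $x>x^*$.

Next, $P_{j+1}(0)-P_j(0)$ is a positive multiple of
$$
\binom j{t-3}\big(m(t-2)-t(j-t+3)\big).
$$
The second factor decreases with $j$. It equals $2D>0$ at $j=m-2$ and $2D-t<0$ at $j=m-1$. So $0$ is stable. By Lemma~\ref{lm-exposed}(i), every point of $[b,c_0]$ is stable for some $b<0$.

Suppose that $I(\lambda,x^*-\eta)\ge\lambda(T_m)$ for arbitrarily small $\eta>0$. Then Lemma~\ref{lm-exposed}(ii) with $b'=0$ gives critical graphons that are not equivalent to $T_m$ and whose multipliers $c_n$ tend to a stable value. This contradicts Lemma~\ref{lm-rigid}.\qed

\section{Concluding remarks}\label{sec-conclude}

Theorem~\ref{thm-main} settles the structural question for admissible parameters as a whole. It does not give a formula for $I(F,x)$ for each complete partite $F$. In particular, Theorem~\ref{thm-Kst} does not cover $K_{2,2}$ and $K_{2,3}$. The parameters used to prove that $\C C$ is necessary have carefully tuned coefficients, and a single graph should behave much more simply.

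\begin{conjecture}
For every complete partite $F$ and every $x\in[0,1]$, the value $I(F,x)$ is attained asymptotically by complete partite graphs with some isolated vertices added.
\end{conjecture}

Our results are asymptotic. It would be interesting to have a version of the perfect stability theorem of~\cite{LPSS} for graphs of given order and size.

\end{document}
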